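\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Maximum Photon Emission from a Molecular Wire with Given Contacts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much light a molecular wire can emit when the bias and the couplings to its contacts are prescribed. The contacts are tight-binding chains at zero temperature. The molecule is arbitrary, and the upper bounds hold to all orders in tunneling and in the Coulomb, vibrational and radiative interactions. We prove a sum rule of the Bode--Fano type for the electrons absorbed at each contact. It yields a ceiling on the radiated power, which we obtain in closed form for wide bands. We construct a junction that absorbs exactly this power and, in a golden-rule limit, radiates all of it at one photon per electron. When one contact is weakened, the ceiling falls at most as the square of its hopping amplitude, as the current does. The nearly quartic suppression found earlier for a two-atom wire is therefore avoidable. We derive that law analytically and show that, even for the two-atom wire, it gives way to a quadratic one.
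\end{abstract}
\maketitle

\section{Introduction}

A molecule that bridges two metal contacts can turn part of the electrical power it receives into light. Electrons enter from the source and leave for the drain at a lower energy, and photons carry off some of the difference. The effect has been observed with the scanning tunneling microscope (STM)~\cite{Qiu}, where the molecule is usually coupled far more weakly to the tip than to the substrate. How much light this asymmetry costs is a basic question in the design of such junctions.

Buker and Kirczenow~\cite{BK} studied the question for a two-atom molecule, using independent electrons, a charge neutrality rule and Fermi's golden rule. They found numerically that the emission varies roughly as the power $3.8$ of the weaker contact's hopping amplitude, much faster than the current. Later theories treated more realistic molecules~\cite{BK08} and used nonequilibrium Green functions~\cite{GN,Miwa}. Galperin and Nitzan~\cite{GN} found that coupling each orbital mainly to one contact raises the yield. Rate equations with Coulomb blockade give emission proportional to the current at large asymmetry~\cite{Seld}, and have been extended to strong coupling with a plasmon~\cite{Bej}. Each of these calculations concerns a chosen molecule in a chosen approximation. They leave open which losses are due to the molecule and which are imposed by the contacts.

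Two limits are known that do not depend on the molecule. In units with $\hbar=e=1$, a channel carrying a current $I$ into a cold contact dissipates at least $\pi I^2$ there~\cite{Avron}. Also, the Meir--Wingreen formula~\cite{MW} implies that a wide-band channel of hybridization width $\Gamma$ carries a current of at most $\Gamma$. In linear circuits, a finite coupling imposes a finer restriction, the Bode--Fano limit on impedance matching~\cite{Bode}. Its electronic counterpart was recently given by Yao~\cite{Yao}, who showed that $-\int\ln(1-T)\,dE$ is capped by the weaker contact for a non-interacting network with transmission $T$. Such a network scatters elastically and emits no light.

In this article we prove a restriction of this kind for interacting, inelastic junctions and find its optimal consequence for emission. If channel $j$ has electrochemical potential $\mu_j$ and width $\Gamma_j$, defined in Eq.~(\ref{width}), then the power radiated by any molecule obeys
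\begin{equation}
P\le\min_\mu\sum_j\frac{(\mu_j-\mu)^2}{4\pi}
\Big[1+W_0\big(-e^{-1-2\pi\Gamma_j/|\mu_j-\mu|}\big)\Big]^2 ,
\label{main}
\end{equation}
where $W_0$ is the principal branch of the Lambert function. This is the best possible bound for wide bands, and we also find the best bound for finite bands. It is strictly stronger than the two known limits combined, and it gives the optimal dependence of emission on coupling asymmetry over all molecules.

Section II defines the model and derives the currents. Section III proves the bound, constructs a junction that reaches it, and treats symmetric and asymmetric couplings, including the wire of Ref.~\cite{BK}. Section IV discusses the implications for experiment.

\section{The Model}

Each contact has a finite number of channels, with the two spin directions counted separately. As in Ref.~\cite{BK}, a channel is a semi-infinite chain. The Hamiltonian is
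\begin{align}
H&=H_M+\sum_j\big[H_j+\beta_j(c_{j1}^\dagger d_j+d_j^\dagger c_{j1})\big],\nonumber\\
H_j&=\sum_{n\ge1}\big[\epsilon_jc_{jn}^\dagger c_{jn}
+\beta(c_{j,n+1}^\dagger c_{jn}+c_{jn}^\dagger c_{j,n+1})\big].
\end{align}
The signs of the hopping amplitudes can be gauged away, and we take $0<\beta_j<\beta$. The operator $d_j$ removes an electron from the molecular orbital bonded to chain $j$. These orbitals need not be distinct or orthogonal, and $d_j$ may be multiplied by a unitary function of the field or nuclear coordinates, as in photon-assisted tunneling.

The term $H_M$ describes the molecule, its vibrations, the electromagnetic field and all interactions among them. It is independent of time, conserves the number of electrons and contains no chain operators. Otherwise it is arbitrary. We measure the couplings by
\begin{equation}
\lambda_j=\beta_j^2/\beta^2,\qquad \Gamma_j=-2\beta\ln(1-\lambda_j).
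\label{width}
\end{equation}
In the wide-band limit, $\beta\to\infty$ with $\Gamma_j$ fixed and $\epsilon_j=\mu_j$, this is the usual width $2\beta_j^2/\beta$.

We consider a steady state, in which the correlation functions of $c_{jn}$ and $d_j$ are continuous in time and invariant under time translation. The waves arriving along chain $j$ are filled up to $\mu_j$ and empty above it. Here $\mu_j$ is $\mu_S$ for the source and $\mu_D$ for the drain. The bias is $V=\mu_S-\mu_D>0$, and the bias window $[\mu_D,\mu_S]$ lies inside every band.

Let $I_j$ and $J_j$ be the electron and energy currents leaving chain $j$. Neither charge nor energy accumulates on the molecule, and any vibrational or other reservoirs are cold, so that they only absorb energy. Hence
\begin{equation}
\sum_jI_j=0,\qquad P\le P_{\rm abs}\equiv\sum_jJ_j .
\label{balance}
\end{equation}

To find the currents we map the problem exactly onto a one-body problem, using a scalar product of the kind introduced by Mori~\cite{Mori}. Fix a channel, drop its index on the operators and on $\lambda$, and measure energy from $\epsilon_j$. On linear combinations of the Heisenberg operators $c_n(t)$ and $d(t)$, define
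\begin{equation}
(A|B)=\langle A^\dagger B+BA^\dagger\rangle,\qquad
(A|F|B)=\langle A^\dagger B\rangle .
\end{equation}
After null vectors are removed and the space is completed, the first form defines a Hilbert space. The second defines an operator with $0\le F\le1$. By stationarity, time evolution is a unitary group $A(t)=e^{-iLt}A$, and it commutes with $F$.

The vectors $d,c_1,c_2,\dots$ are orthonormal. With $c_0\equiv\sqrt\lambda\,d$, the equations of motion of the chain read
\begin{equation}
Lc_n=\beta(c_{n-1}+c_{n+1}),\qquad n\ge1 .
\label{rec}
\end{equation}
Since $L$ is self-adjoint, it is the direct sum of the chain Hamiltonian and a self-adjoint operator $L'$ on the orthogonal complement of the chain, plus the bond $\beta_j[\,|c_1)(d|+|d)(c_1|\,]$. All interactions, and all other channels, are contained in $L'$.

For ${\rm Im}\,E>0$, define $\zeta$ by $1/\zeta(E)=(d|(E-L')^{-1}|d)$. This function maps the upper half plane to itself, and $\zeta/E\to1$ as $E\to i\infty$. It therefore has the Nevanlinna representation
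\begin{equation}
\zeta(E)=E+b+\int\Big(\frac1{\xi-E}-\frac{\xi}{1+\xi^2}\Big)d\rho(\xi),
\label{nev}
\end{equation}
with $b$ real and $\rho$ a positive measure. Write $E=\beta(z+1/z)$ with $|z|<1$. The upper half plane then corresponds to ${\rm Im}\,z<0$, and the band to $z=e^{-ik}$, $E=2\beta\cos k$, $0<k<\pi$. The surface Green function of the chain is $z/\beta$, so the elements $G_{mn}=(c_m|(E-L)^{-1}|c_n)$ are
\begin{equation}
G_{00}=\frac{\lambda}{\zeta-\lambda\beta z},\qquad
G_{01}=G_{10}=zG_{00},\qquad G_{11}=\frac z\beta+z^2G_{00}.
\label{green}
\end{equation}
These stay bounded near each interior point of the band, so the spectral measures have densities there.

On the part of the spectrum of $L$ inside the band, $k$ is a function of $L$, and Eq.~(\ref{rec}) has the solution
\begin{equation}
c_n=\frac{e^{ikn}a_{\rm in}-e^{-ikn}a_{\rm out}}{2i\sin k},\qquad
a_{\rm in}=c_1-e^{-ik}c_0,\quad a_{\rm out}=c_1-e^{ik}c_0 .
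\label{waves}
\end{equation}
The first wave is the incoming one, because $dE/dk<0$. The spectral densities $(c_m|\delta(E-L)|c_n)$ for $m,n\in\{0,1\}$ equal $-{\rm Im}\,G_{mn}/\pi$. In the basis $(a_{\rm in},a_{\rm out})$, the matrices of $\delta(E-L)$ and $F\delta(E-L)$ are thus
\begin{equation}
\frac{\sin k}{\pi\beta}\begin{pmatrix}1&r\\ r^*&1\end{pmatrix}
\quad\text{and}\quad
\frac{\sin k}{\pi\beta}\begin{pmatrix}f_{\rm in}&h\\ h^*&f_{\rm out}\end{pmatrix},
\label{mat}
\end{equation}
where the second matrix defines $f_{\rm in}$, $f_{\rm out}$ and $h$, and
\begin{equation}
r=1-2i\beta\sin k\,G_{00}=\frac{\zeta-\lambda\beta/z}{\zeta-\lambda\beta z}.
\label{r}
\end{equation}
This is the elastic reflection amplitude, familiar from equilibrium impurity problems~\cite{Zarand}. Our condition on the arriving waves is $f_{\rm in}=\theta(\mu_j-E)$.

Because $0\le F\le1$, the second matrix in Eq.~(\ref{mat}) lies between zero and the first. If $f_{\rm in}=1$, positivity of their difference forces $h=r$, and then $f_{\rm out}\ge|r|^2$. If $f_{\rm in}=0$, then $h=0$, and positivity of the difference gives $1-f_{\rm out}\ge|r|^2$. In both cases
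\begin{equation}
f_{\rm in}-f_{\rm out}={\rm sgn}(\mu_j-E)\,u(E),\qquad 0\le u\le1-|r|^2 .
\label{u}
\end{equation}
Thus $u$ is the net probability that an electron below $\mu_j$, or a hole above it, is absorbed from the channel.

The equations of motion give $I_j=2\beta\,{\rm Im}(c_0|F|c_1)$ and $J_j=2\beta\,{\rm Im}(c_0|FL|c_1)$. Energies outside the band or at its edges contribute nothing. Indeed, $z$ is real there, and Eq.~(\ref{rec}) gives $c_{n+1}-zc_n=z^{-n}(c_1-zc_0)$. The norms of the $c_n$ are bounded, which forces $c_1=zc_0$ on this part of the spectrum, so its contribution to both matrix elements is real.

Inside the band, Eq.~(\ref{waves}) shows that the diagonal elements of the second matrix in Eq.~(\ref{mat}) differ by $4\sin k\,{\rm Im}(c_0|F\delta(E-L)|c_1)$. Therefore, for any zero of energy,
\begin{equation}
I_j=\int\frac{dE}{2\pi}\,{\rm sgn}(\mu_j-E)\,u_j,\qquad
J_j=\int\frac{dE}{2\pi}\,E\,{\rm sgn}(\mu_j-E)\,u_j .
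\label{currents}
\end{equation}

\section{Results}

\subsection{A sum rule for each contact}

Whatever the molecule, the absorption from channel $j$ satisfies
\begin{equation}
-\int_{\rm band}\frac{dE}{2\pi\sin k}\,\ln(1-u_j)\le\Gamma_j .
\label{sum}
\end{equation}
Since $1-u\ge|r|^2$ and $|dE|=2\beta\sin k\,dk$, it suffices to prove
\begin{equation}
\frac1{2\pi}\int_0^\pi\ln|r|^2\,dk\ge\ln(1-\lambda).
\label{bode}
\end{equation}
We use Jensen's formula, as is done in sum rules for Jacobi matrices~\cite{KS}. The difficulty is that many-body excitations outside the band make $r$ singular inside the disk $|z|<1$.

First we regularize $\zeta$. The part of $\rho$ on $[-2\beta,2\beta]$ contributes, up to a real constant,
\[
Z(z)=-\int\frac{z\,d\rho(\xi)}{\beta-\xi z+\beta z^2},
\]
which is analytic in the disk. Replace it by $Z(\tau z)$ with $\tau<1$. Replace the rest of $\rho$ by finitely many point masses at $|\xi|>2\beta$. As $\tau\to1$ and the point masses are refined, the modified $r$ converges to the original almost everywhere on the band.

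The modified $\zeta$ still has ${\rm Im}\,\zeta\ge{\rm Im}\,E$ in the lower half disk, so Eq.~(\ref{r}) gives $|r|\le1$ on the band. By Fatou's lemma, applied to $-\ln|r|^2\ge0$, it is enough to prove Eq.~(\ref{bode}) for the modified function. Now $\zeta$ is meromorphic near the closed disk and real on the real axis. Its poles in the disk are real, and one of them is $z=0$, where $\zeta\simeq\beta/z$.

Write $r={\cal N}/{\cal D}$, with ${\cal D}=\zeta-\lambda\beta z$ and ${\cal N}={\cal D}-\lambda\beta(1/z-z)$. Then $r(0)=1-\lambda$, and $r=1$ at the other poles of $\zeta$. The poles of $r$ in the open disk are therefore the zeros of ${\cal D}$. Since ${\rm Im}\,{\cal D}>0$ in the lower half disk, these zeros are real. For the same reason ${\cal D}$ increases strictly with $E$ between poles of $\zeta$. Each pole-free interval of the real diameter thus contains at most one zero of ${\cal D}$, and that zero is simple.

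Let $z_0\in(0,1)$ be such a zero. Then ${\cal N}(z_0)<0$. As $z$ decreases to the next pole of $\zeta$, ${\cal N}$ tends to $+\infty$. This remains true if that pole is $z=0$, where ${\cal N}\simeq(1-\lambda)\beta/z$. So $r$ has a zero in the same interval, closer to the origin than $z_0$. For $z_0<0$ the argument is the same with the signs reversed.

Every pole of $r$ is thus paired with its own zero of smaller modulus. Jensen's formula gives
\[
\frac1{2\pi}\int_{-\pi}^{\pi}\ln|r|\,dk
=\ln(1-\lambda)+\sum_{\rm zeros}\ln\frac1{|z|}-\sum_{\rm poles}\ln\frac1{|z|}
\ \ge\ \ln(1-\lambda).
\]
Since $|r|$ is even in $k$, this proves Eq.~(\ref{bode}) and hence Eq.~(\ref{sum}).

\subsection{Arbitrary molecule-contact couplings; the maximum power}

By Eqs.~(\ref{balance}) and (\ref{currents}), for every real $\mu$,
\begin{equation}
P_{\rm abs}=\sum_j(J_j-\mu I_j)
=\sum_j\int\frac{dE}{2\pi}\,(E-\mu)\,{\rm sgn}(\mu_j-E)\,u_j .
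\label{split}
\end{equation}
The weight multiplying $u_j$ is positive only between $\mu$ and $\mu_j$, where it equals $s=|E-\mu|$. We maximize each term subject to Eq.~(\ref{sum}). Similar variational problems arise for thermoelectrics~\cite{Whitney} and antenna matching~\cite{Taluja}.

For $\nu>0$, the quantity $su+(\nu/\sin k)\ln(1-u)$ is largest at
\begin{equation}
u=\max\Big(0,\;1-\frac{\nu}{s\sin k}\Big).
\label{opt}
\end{equation}
Take this profile between $\mu$ and $\mu_j$, take $u=0$ elsewhere, and choose $\nu=\nu_j$ so that Eq.~(\ref{sum}) is an equality. Integrating the pointwise maximum shows that no admissible profile gives a larger value of $J_j-\mu I_j$. Call this value $\Pi_j(\mu)$; it is zero if $\mu=\mu_j$. Then
\begin{equation}
P\le P_{\rm abs}\le P_{\max}\equiv\min_\mu\sum_j\Pi_j(\mu).
\label{ceiling}
\end{equation}

To obtain a closed form, replace $\sin k$ by 1. This can only weaken the constraint (\ref{sum}). Put $v=|\mu_j-\mu|$ and $y=\nu/v$. The constraint becomes $\int_\nu^v\ln(s/\nu)\,ds=2\pi\Gamma$, and the maximum is $\int_\nu^v(s-\nu)\,ds/2\pi$. The maximum is therefore
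\begin{equation}
\Pi(v,\Gamma)=\frac{v^2}{4\pi}(1-y)^2,\qquad
y-1-\ln y=\frac{2\pi\Gamma}{v},\quad 0<y<1 .
\label{Pi}
\end{equation}
The solution is $y=-W_0(-e^{-1-2\pi\Gamma/v})$, which proves Eq.~(\ref{main}).

Let $\chi$ be the least value of $\sin k$ in the bias window. For $\mu$ in that window, the profile that gives $\Pi(v,\chi\Gamma_j)$ satisfies Eq.~(\ref{sum}), so
\[
\Pi(v,\chi\Gamma_j)\le\Pi_j(\mu)\le\Pi(v,\Gamma_j).
\]
In the wide-band limit $\chi\to1$, and $P_{\max}$ becomes the right side of Eq.~(\ref{main}).

The same calculation bounds the heat $Q_j=\mu_jI_j-J_j$ deposited in channel $j$. Choosing $\mu=\mu_j\mp v$ according to the sign of $I_j$ gives $Q_j\ge v|I_j|-\Pi(v,\Gamma_j)$ for every $v>0$. Since $\partial_v\Pi=v(1-y+y\ln y)/2\pi$, the best choice of $v$ yields
\begin{equation}
Q_j\ge\Gamma_j^2\,q(|I_j|/\Gamma_j),
\label{heat}
\end{equation}
where $q(x)$ is given parametrically, for $0<y<1$, by
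\begin{equation}
x=\frac{1-y+y\ln y}{y-1-\ln y},\qquad
q=\pi\,\frac{1-y^2+2y\ln y}{(y-1-\ln y)^2}.
\end{equation}
As a Legendre transform, $q$ is convex. It exceeds $\pi x^2$ for every $x>0$, because $\Pi<v^2/4\pi$. Its limits are $q\simeq\pi x^2$ as $x\to0$ and $q\simeq4\pi/[9(1-x)]$ as $x\to1$. Equation (\ref{heat}) thus strengthens the dissipation bound of Ref.~\cite{Avron} at every nonzero current, and shows that the heat diverges as the current approaches $\Gamma_j$.

Suppose each contact is one spin-degenerate chain and the total current is $I$. Then $P_{\rm abs}=IV-\sum_jQ_j$, and convexity gives
\begin{equation}
P\le IV-2\Gamma_S^2\,q\Big(\frac{I}{2\Gamma_S}\Big)
-2\Gamma_D^2\,q\Big(\frac{I}{2\Gamma_D}\Big).
\label{PI}
\end{equation}
This limits the emission at a given current for every molecule.

\subsection{A junction that reaches the maximum}

We show first that any profile $u(k)$ that saturates Eq.~(\ref{sum}) is produced by a one-electron Hamiltonian. The construction is a version of Darlington's network synthesis~\cite{Darl}. With
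\[
K(z,\vartheta)=\frac{1-z^2}{1-2z\cos\vartheta+z^2},
\]
define
\begin{equation}
r(z)=\exp\Big\{\frac1{2\pi}\int_0^\pi K(z,k)\ln[1-u(k)]\,dk\Big\}.
\end{equation}
Then $|r|<1$ in the disk, $|r|^2=1-u$ almost everywhere on the band, and $r(0)=1-\lambda$. The function $(1+r)/(1-r)$ has positive real part and is real on the real axis. By Herglotz's theorem it equals $\int K(z,\vartheta)\,d\sigma(\vartheta)$, where $\sigma$ is a positive measure on $[0,\pi]$ of total mass $(2-\lambda)/\lambda$.

Solving Eq.~(\ref{r}) for $\zeta$ and using $(1/z-z)^2=E^2/\beta^2-4$, we find
\begin{align}
\zeta&=\frac{\lambda E}2+\frac{\lambda\beta}2\Big(\frac1z-z\Big)\frac{1+r}{1-r}\nonumber\\
&=E+\lambda\beta\int\cos\vartheta\,d\sigma
-\int\frac{2\lambda\beta^2\sin^2\vartheta\,d\sigma}{E-2\beta\cos\vartheta}.
\label{synth}
\end{align}
This is the inverse Green function of an orbital $d$ hybridized with internal states of energy $2\beta\cos\vartheta$. Their weight $2\lambda\beta^2\sin^2\vartheta\,d\sigma$ is positive, as required, and its density is nonzero precisely where $u>0$.

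Give each channel its own such orbital and internal states, using the profile (\ref{opt}). Fill the scattering states arriving from chain $j$ up to $\mu_j$, and fill all other one-electron states up to $\mu$. This state is stationary, with
\[
f_{\rm out}=(1-u)\,\theta(\mu_j-E)+u\,\theta(\mu-E).
\]
Hence $J_j-\mu I_j=\Pi_j(\mu)$. The sum $\sum_jI_j$ is continuous in $\mu$, positive at $\mu_D$ and negative at $\mu_S$. Choose $\mu$ where it vanishes. Then $P_{\rm abs}=\sum_j\Pi_j(\mu)\ge P_{\max}$, so Eq.~(\ref{ceiling}) gives $P_{\rm abs}=P_{\max}$ exactly.

Smaller values of $v$ in the two contacts, chosen to balance the currents, keep the source and drain profiles disjoint. In the wide-band limit the same construction therefore gives an absorbed power equal to the right side of Eq.~(\ref{PI}), at every current up to that of maximum power.

It remains to turn the absorbed power into light. For this step alone we use the golden rule. The junction feeds electrons into internal states above $\mu$, and holes into states below $\mu$, at equal rates $I$. Let the states in the two ranges where $u>0$ be the conduction and valence levels of a neutral grain, with $M$ levels of each kind. Let each electron-hole pair recombine radiatively at a rate $w$, and give the other internal states no dipole moment.

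The grain then holds $N$ carriers of each sign, with $wN^2=I$. Each level has a radiative width $wN=I/N$ and holds a carrier with probability of order $N/M$. Take $M\to\infty$ and then $w\to0$. In this limit the levels form continua, their carrier occupations vanish, and so do their radiative widths. The self-energies and occupations are those of the Hamiltonian just constructed. Every transferred electron emits one photon, and $P\to P_{\max}$.

\subsection{Symmetric molecule-contact couplings}

We now take wide bands and one spin-degenerate chain per contact, so that
\begin{equation}
P_{\max}(\Gamma_S,\Gamma_D)=2\min_{0\le v\le V}\big[\Pi(v,\Gamma_S)+\Pi(V-v,\Gamma_D)\big].
\label{two}
\end{equation}
The function $\Pi$ is convex in $v$. For $\Gamma_S=\Gamma_D=\Gamma$ the minimum is therefore at $v=V/2$, and
\begin{equation}
P_{\max}=\frac{V^2}{4\pi}\Big[1+W_0\big(-e^{-1-4\pi\Gamma/V}\big)\Big]^2 .
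\end{equation}
This tends to $2V\Gamma$ for $\Gamma\ll V$ and to $V^2/4\pi$ for $\Gamma\gg V$.

The parameters of Ref.~\cite{BK} lie between these limits. For $\beta=5$~eV, $\beta_S=\beta_D=1$~eV and a bias of 6~V, we have $\Gamma=0.408$~eV and $y=0.189$. The closed form gives $P\le1.88\ {\rm eV}^2/\hbar$, or $0.46$~mW. The two earlier limits together give only $P\le IV-\pi I^2$ with $I\le2\Gamma$, which allows $2.8\ {\rm eV}^2/\hbar$.

\subsection{Asymmetric molecule-contact couplings}

Equation (\ref{Pi}) gives $\partial_\Gamma\Pi=\nu$, which is positive and decreases with $\Gamma$. A minimum of concave functions is concave. Hence $P_{\max}(\Gamma_S,\Gamma_D)$ is concave and nondecreasing. It is also symmetric, and it vanishes at $\Gamma_S=0$.

It follows that equal couplings are best at fixed $\Gamma_S+\Gamma_D$. If instead the weaker coupling is fixed, strengthening the other contact never lowers the ceiling. Finally, for $0<c<1$,
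\begin{equation}
P_{\max}(c\,\Gamma_S,\Gamma_D)\ge c\,P_{\max}(\Gamma_S,\Gamma_D).
\end{equation}
The ceiling thus falls no faster than $\beta_S^2$, at any bias and any asymmetry.

For a weak contact we expand Eq.~(\ref{Pi}) about $y=1$:
\[
\Pi=v\Gamma-\tfrac43\sqrt{\pi v\Gamma^3}+O(\Gamma^2).
\]
If $\Gamma_D\ge2\Gamma_S$, the drain term in Eq.~(\ref{PI}) is $O(\Gamma_S^2)$, because $q(x)=O(x^2)$ for $x\le1/2$. For $\Gamma_S\ll V$ we therefore obtain
\begin{equation}
P_{\max}=2V\Gamma_S\Big[1-\frac43\sqrt{\frac{\pi\Gamma_S}{V}}
+O\Big(\frac{\Gamma_S}V\Big)\Big].
\label{weak}
\end{equation}
To this order the stronger contact drops out. Reducing $\beta_S$ from 1~eV to $0.1$~eV in the example above lowers the bound to $0.045\ {\rm eV}^2/\hbar$, a factor of about 40. A power law with exponent $3.8$ would give a factor of about 6000.

The photon rate scales in the same way. Photons of energy at least $\omega_0$ are emitted at a rate of at most $P_{\max}/\omega_0$. The optimal junction emits at the rate $I\simeq2\Gamma_S$, with photon energies between $\nu_S+\nu_D\simeq V-\sqrt{4\pi\Gamma_SV}$ and $V$. For any fixed $0<\omega_0<V$, the largest rate is therefore of order $\beta_S^2$, as is the current.

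\subsection{Asymmetric molecule-contact couplings; the two-atom wire}

To see where the quartic law comes from, we return to the model and approximations of Ref.~\cite{BK}. The molecule has two orbitals of energy $\epsilon$ at positions $\mp\ell/2$, joined by a hopping amplitude $\beta_{ab}>0$. The chains add self-energies $\Sigma_S$ and $\Sigma_D$ to these orbitals. Put $\gamma_\alpha=-2\,{\rm Im}\,\Sigma_\alpha$ and
\[
\Delta=(E-\epsilon-\Sigma_S)(E-\epsilon-\Sigma_D)-\beta_{ab}^2 .
\]
The transmission is $T=\gamma_S\gamma_D\beta_{ab}^2/|\Delta|^2$. The scattering states, normalized in energy, have the molecular amplitudes
\[
\psi_S=\sqrt{\frac{\gamma_S}{2\pi}}\,\frac{(E-\epsilon-\Sigma_D,\ \beta_{ab})}{\Delta},\qquad
\psi_D=\sqrt{\frac{\gamma_D}{2\pi}}\,\frac{(\beta_{ab},\ E-\epsilon-\Sigma_S)}{\Delta}.
\]
A transition from $\psi_S(E)$ to $\psi_D(E')$ has the rate $\kappa\omega^3|\langle\psi_D|\hat x|\psi_S\rangle|^2$, where $\omega=E-E'$ and $\kappa$ is a constant. Inserting the amplitudes and summing over initial and final states gives the photon rate per spin,
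\begin{equation}
R=\frac{\kappa\ell^2}{16\pi^2\beta_{ab}^2}
\iint\limits_{\mu_D<E'<E<\mu_S}\!\!\!
\omega^3\,\big|\omega+\Sigma_S^*(E')-\Sigma_D(E)\big|^2\,
\frac{T(E)\,T(E')}{\gamma_D(E)\,\gamma_S(E')}\,dE\,dE' .
\label{auto}
\end{equation}

Consider first narrow resonances in wide bands. Let $\Gamma=\Gamma_S+\Gamma_D\to0$ at fixed $a=\Gamma_S/\Gamma<1/2$, with $V>2\beta_{ab}$. Each of the two resonances then has $\int T\,dE=\pi a(1-a)\Gamma$. A state inside the bias window has occupation $a$. If a fraction $p$ of the lower resonance lies in the window, the lower orbital holds $1-(1-a)p$ electrons and the upper one holds $a$.

Neutrality, at one electron per spin, requires $p=a/(1-a)$. This pins the lower resonance at $\mu_D$ and places the upper one inside the window. Equation (\ref{auto}) and the Landauer formula give, per spin,
\begin{equation}
R\to2\kappa\ell^2\beta_{ab}^3\,a^2,\qquad I\simeq\Gamma_S/2 .
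\end{equation}
For small $a$ this is $R\propto\beta_S^4$ and $I\propto\beta_S^2$. One factor of $a$ counts the injected electrons, and the other counts the holes that neutrality permits.

Now hold $\beta_D$ fixed and let $\beta_S\to0$. The neutrality rule then fixes $\epsilon$ by equilibrium with the drain alone, at a finite value. At $\Sigma_S=0$ the function $\Delta$ has no zero in the window. Its imaginary part vanishes only at $E=\epsilon$, where $\Delta=-\beta_{ab}^2$. Thus $T/\beta_S^2$ converges uniformly to a positive function.

The expression inside the modulus in Eq.~(\ref{auto}) has imaginary part at least $\gamma_D/2>0$, and $\gamma_S\propto\beta_S^2$. Both $R/\beta_S^2$ and $I/\beta_S^2$ therefore have finite, positive limits. The exponent is now exactly 2, because the tail of the lower resonance supplies holes however weak the source is. The exponent $3.8$ of Ref.~\cite{BK} can hold only over an intermediate range of couplings. At the weakest couplings the yield becomes constant, as it does in the rate equations of Ref.~\cite{Seld}.

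\section{Conclusions}

The contacts of a molecular wire limit its emission through one sum rule per channel, Eq.~(\ref{sum}). The resulting ceiling holds for every steady state of every molecule within our model. It is attained exactly by the absorbed power, and by the radiated power in the golden-rule limit described above. We have assumed cold, non-interacting contacts and a time-independent Hamiltonian. The optimal junction contains many levels, and a small molecule whose radiative rate is much less than its tunneling rates will lie far below the ceiling.

For STM experiments, Eq.~(\ref{weak}) shows that a weak tip need not reduce the number of photons per electron. The fraction of the electrical power that must be lost in the contacts at maximum brightness vanishes as $\sqrt{\Gamma_S/V}$. A low yield in a strongly asymmetric junction therefore reflects the molecule's level structure and radiative rate, which can be changed. Equation (\ref{PI}) gives the limit on what such changes can achieve at a given current.

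\end{document}
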